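\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{example}[thm]{Example}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Sharp uniform stability of the inverse Sturm--Liouville problem\\[0.1cm] with polynomials in a boundary condition}
\end{center}
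\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a complex potential of class $W_2^{-1}$ together with two polynomials of the spectral parameter in a boundary condition. Bondarenko and Chitorkin proved that this problem is uniformly stable on bounded sets of spectral data, provided that the inverse operator of its main equation is bounded by a number $K$. We show that, in suitable homogeneous coordinates, the solution is Lipschitz continuous on every ball of data with no further hypothesis. In the original coordinates, we find the exact growth of the stability constant: it is $K^2$ for the potential and $K^3$ for non-constant polynomials. We also characterize all bounded sets of uniform stability and obtain two-sided estimates that allow arbitrary eigenvalue multiplicities. For real eigenvalues and non-negative weight numbers, the characterization is an explicit separation condition.

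\vspace{0.7cm}

\section{Introduction} \label{sec:intro}

The subject of this paper is the boundary value problem $L = L(\sigma, r_1, r_2)$:
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0, \pi), \\ \label{bc}
y^{[1]}(0) = 0, \quad r_1(\la) y^{[1]}(\pi) + r_2(\la) y(\pi) = 0.
\end{gather}
Here $q = \sigma'$ for a complex-valued $\sigma \in L_2(0,\pi)$, $y^{[1]} = y' - \sigma y$, and $r_1$, $r_2$ are polynomials. Our goal is to determine exactly when the recovery of $(\sigma, r_1, r_2)$ is uniformly stable, and how large the stability constant can be.

For boundary conditions independent of $\la$, inverse spectral theory is classical (see \cite{GL51, FY01}), and it was extended to potentials of class $W_2^{-1}$ in \cite{HM03}. Uniform stability in the self-adjoint case is due to Savchuk and Shkalikov \cite{SS10} and Hryniv \cite{Hryn11}. Bondarenko \cite{Bond24} treated complex potentials $q \in L_2$, including multiple eigenvalues and recovery from Cauchy data. Recent works deal with higher-order operators \cite{Bond26} and with graphs; see Kuznetsova \cite{Kuz26} and the results of Bondarenko for trees with singular potentials discussed there.

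Non-self-adjoint inverse problems with polynomials in the boundary conditions were solved by Freiling and Yurko \cite{FY10} for integrable potentials, and by Chitorkin and Bondarenko \cite{CB23} for singular ones. Local stability was proved in \cite{CB24} for simple eigenvalues, and in \cite{CB25} for multiple eigenvalues and generalized Cauchy data. In the self-adjoint case with Herglotz--Nevanlinna functions at both endpoints, Guliyev \cite{Gul19} characterized the spectral data, and Bondarenko \cite{Bond25} proved uniform stability for $\sigma \in W_2^{\alpha}$, $0 < \alpha < 1/2$.

The closest work is that of Bondarenko and Chitorkin \cite{BC}. They consider eigenvalues and weight numbers in an $l_2$-ball of radius $\Omega$, and assume that the operator of the main equation has an inverse of norm at most $K$. Under these assumptions, they prove a Lipschitz estimate with an unspecified constant $C(\Omega, K)$. Assumptions of the same kind appear in \cite{Bond24, Bond26}. We improve the theorem of \cite{BC} in four respects.
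\begin{enumerate}
\item Put $\tau(x) = \exp\bigl(-\frac12 \int_0^x \sigma\bigr)$. The triple $(\tau, \tau(\pi) r_1, \tau(\pi)^2 r_2)$ is Lipschitz continuous on every ball of data, with no assumption on the main equation (Theorem~\ref{thm:tau}).
\item One can take $C(\Omega, K) = C(\Omega) K^3$, and $C(\Omega) K^2$ for the components $\sigma$ and $r_1$. These exponents are optimal (Theorems~\ref{thm:K} and~\ref{thm:S}).
\item A bound $K$ is necessary for uniform stability, and it is equivalent to an upper bound for $\re \int_0^x \sigma$. On each ball of coefficients, the characteristic functions satisfy a two-sided estimate (Theorem~\ref{thm:iff}). The Weyl function may have poles of any order, whereas in \cite{BC} they are simple.
\item We give an explicit separation condition that is always necessary for uniform stability. It is also sufficient when the eigenvalues are real and the weight numbers lie in a fixed sector of opening less than $\pi$ (Theorem~\ref{thm:sep}).
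\end{enumerate}

Instead of the method of spectral mappings, we use the Gelfand--Levitan equation, with the formula for $\sigma$ from \cite{HM03}. The use of analyticity and of uniform Riesz bounds in this setting follows \cite{Hryn11}. The kernel of the equation is read off from the Weyl function, in the spirit of the local inverse theory of Simon \cite{Sim99} and Remling \cite{Rem02}. The function $\tau$ comes from a regularized version of the classical determinant formula for the potential (see, e.g., \cite{Dys76}).

Section~\ref{sec:main} states the results. In Section~\ref{sec:eq}, we derive the main equation and solve the inverse problem. Sections~\ref{sec:bound} and~\ref{sec:stab} are devoted to uniform boundedness and uniform stability. In Section~\ref{sec:sd}, we pass to eigenvalues and weight numbers and prove the explicit criterion. The examples of Section~\ref{sec:ex} show that the exponents are sharp.

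\section{Main results} \label{sec:main}

Equation \eqref{eqv} is understood as the system
\begin{equation} \label{sys}
y' = \sigma y + y^{[1]}, \quad (y^{[1]})' = -\sigma y^{[1]} - (\sigma^2 + \la) y, \qquad y, y^{[1]} \in AC[0,\pi].
\end{equation}
Fix an integer $N \ge 0$ and put $p = \lfloor N/2 \rfloor$. We write $(r_1, r_2) \in \mathcal R_N$ if
\begin{itemize}
\item $N = 2p+1$, $r_1$ is monic of degree $p$, and $\deg r_2 \le p$ (the case of \cite{BC}); or
\item $N = 2p$, $r_2$ is monic of degree $p$, and $\deg r_1 < p$.
\end{itemize}
Up to a constant factor, every non-zero pair belongs to one of these classes. Common zeros are allowed, so problems of different degrees with the same parity of $N$ can be placed in one class. The norm of a polynomial is the sum of the moduli of its coefficients, and $\|\sigma\|$ is the $L_2$-norm. All constants may depend on $N$.

Let $\la = \rho^2$. Let $\vv(x,\la)$ and $s(x,\la)$ solve \eqref{sys} with $\vv = s^{[1]} = 1$ and $\vv^{[1]} = s = 0$ at $x = 0$. The \emph{characteristic pair} $D = (\Delta_1, \Delta_0)$ and the Weyl function of $L$ are given by
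\begin{equation} \label{char}
\Delta_1 = r_1 \vv^{[1]}(\pi,\cdot) + r_2 \vv(\pi,\cdot), \quad \Delta_0 = r_1 s^{[1]}(\pi,\cdot) + r_2 s(\pi,\cdot), \quad M = -\frac{\Delta_0}{\Delta_1}.
\end{equation}
A tilde marks the objects of the model problem, which is $L(0, \la^p, 0)$ for odd $N$ and $L(0, 0, \la^p)$ for even $N$. Thus $(\tilde\Delta_1, \rho \tilde\Delta_0)$ equals $\rho^N(-\sin\rho\pi, \cos\rho\pi)$ or $\rho^N(\cos\rho\pi, \sin\rho\pi)$, respectively.

Let $\mathcal H_N$ be the space of entire functions $G(\rho)$ of exponential type at most $\pi$ with finite norm $\|G\|_N = \|(\rho+i)^{-N} G\|_{L_2(\mathbb R)}$. Let $\mathcal D_N$ be the affine space of all pairs $D = (\Delta_1, \Delta_0)$ of entire functions of $\la$ such that $\Delta_1 - \tilde\Delta_1$ and $\rho(\Delta_0 - \tilde\Delta_0)$, as functions of $\rho$, belong to $\mathcal H_N$. It carries the distance
$$
\|D^{(1)} - D^{(2)}\| = \|\Delta_1^{(1)} - \Delta_1^{(2)}\|_N + \|\rho(\Delta_0^{(1)} - \Delta_0^{(2)})\|_N.
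$$
For odd $N$, this is equivalent to the distance between the generalized Cauchy data of \cite{CB25}. Characteristic pairs belong to $\mathcal D_N$ by Lemma~\ref{lem:dir} below.

\begin{ip} \label{ip}
Given $D \in \mathcal D_N$, find $\sigma \in L_2(0,\pi)$ and $(r_1, r_2) \in \mathcal R_N$ such that $D$ is the characteristic pair of $L(\sigma, r_1, r_2)$.
\end{ip}

We call $D$ \emph{solvable} if such a triple exists. For any $D \in \mathcal D_N$, put $m(\rho) = -i\rho\Delta_0(\rho^2)/\Delta_1(\rho^2)$. By Lemma~\ref{lem:f}, for large $\im\rho$ we have
\begin{equation} \label{deff}
m(\rho) - \tilde m(\rho) = \int_0^\infty f(t) e^{i\rho t}\,dt
\end{equation}
with a locally square integrable $f$. Extend $f$ evenly and define
\begin{equation} \label{defF}
F(x,t) = \frac{f(x+t) + f(x-t)}{2}, \qquad (\bF_x v)(t) = \int_0^x F(t,\xi) v(\xi)\,d\xi, \quad 0 < t < x.
\end{equation}
Functions and operators on $L_2(0,x)$ are extended by zero to $L_2(0,\pi)$. Put
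$$
\kappa(D) = \kappa(f) = \sup_{0 \le x \le \pi} \|(I + \bF_x)^{-1}\|_{L_2 \to L_2} \in [1, \infty],
$$
where a non-existent inverse has infinite norm. Only $f|_{(0,2\pi)}$ matters here.

Our first theorem holds on the whole space of data.

\begin{thm} \label{thm:tau}
To every $D \in \mathcal D_N$ one can assign a function $\tau \in W_2^1[0,\pi]$ with $\tau(0) = 1$ and polynomials $u_1$, $u_2$ of degree at most $p$, depending holomorphically on $D$, with the following properties.

(a) If $\|D^{(j)} - \tilde D\| \le \Omega$ for $j = 1, 2$, then
$$
\|\tau^{(1)} - \tau^{(2)}\|_{W_2^1} + \|u_1^{(1)} - u_1^{(2)}\| + \|u_2^{(1)} - u_2^{(2)}\| \le C(\Omega) \|D^{(1)} - D^{(2)}\|.
$$

(b) $D$ is solvable if and only if $\tau$ has no zeros on $[0,\pi]$, and if and only if $\kappa(D) < \infty$. In this case the solution is unique, and
\begin{equation} \label{rec}
\sigma = -\frac{2\tau'}{\tau}, \quad r_1 = \frac{u_1}{\tau(\pi)}, \quad r_2 = \frac{u_2}{\tau(\pi)^2}.
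\end{equation}

(c) If $D$ is solvable and $\|D - \tilde D\| \le \Omega$, then
$$
\kappa(D) \le \frac{C(\Omega)}{\min |\tau|} = C(\Omega) \exp\Bigl(\frac12 \max_x \re \int_0^x \sigma(t)\,dt\Bigr).
$$
\end{thm}

Next we estimate the coefficients themselves. Put $\nu = 1$ if $p = 0$, and $\nu = 2$ if $p \ge 1$.

\begin{thm} \label{thm:K}
If $\|D - \tilde D\| \le \Omega$ and $\kappa(D) \le K$, then
\begin{equation} \label{bound}
\|\sigma\| + \|r_1\| \le C(\Omega) K, \qquad \|r_2\| \le C(\Omega) K^{\nu}.
\end{equation}
For two such pairs at distance $\delta = \|D^{(1)} - D^{(2)}\|$, we have
\begin{equation} \label{stab}
\|\sigma^{(1)} - \sigma^{(2)}\| + \|r_1^{(1)} - r_1^{(2)}\| \le C(\Omega) K^2 \delta, \qquad \|r_2^{(1)} - r_2^{(2)}\| \le C(\Omega) K^{\nu+1} \delta.
\end{equation}
\end{thm}

\begin{thm} \label{thm:iff}
(a) For a bounded set $\mathcal X \subset \mathcal D_N$ of solvable pairs, the following are equivalent:
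\begin{enumerate}
\item[(i)] the mapping $D \mapsto (\sigma, r_1, r_2)$ is Lipschitz continuous on $\mathcal X$;
\item[(ii)] this mapping is bounded on $\mathcal X$;
\item[(iii)] $\re\int_0^x \sigma(t)\,dt$ is bounded from above uniformly in $D \in \mathcal X$ and $x \in [0,\pi]$;
\item[(iv)] $\kappa$ is bounded on $\mathcal X$.
\end{enumerate}
(b) Any two problems with $(r_1, r_2) \in \mathcal R_N$ and $\|\sigma\| + \|r_1\| + \|r_2\| \le Q$ satisfy
$$
\frac{\|D^{(1)} - D^{(2)}\|}{C(Q)} \le \|\sigma^{(1)} - \sigma^{(2)}\| + \sum_{j=1}^2 \|r_j^{(1)} - r_j^{(2)}\| \le C(Q) \|D^{(1)} - D^{(2)}\|.
$$
\end{thm}

We now turn to the setting of \cite{BC}, where $N = 2p+1$. A sequence $S = \{\rho_n, \alpha_n\}_{n \ge 1}$ is called the \emph{spectral data} of $L$ if $\la_n = \rho_n^2$ are the zeros of $\Delta_1$, counted with multiplicity, and $M(\la) = \sum_n \alpha_n/(\la - \la_n)$. For the model problem we take
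$$
\tilde\rho_n = \max\{n-p-1, 0\}, \qquad \tilde\alpha_1 = \frac1\pi, \quad \tilde\alpha_2 = \dots = \tilde\alpha_{p+1} = 0, \quad \tilde\alpha_n = \frac2\pi \ \ (n > p+1).
$$
For arbitrary complex sequences, define
$$
Z(S^{(1)}, S^{(2)}) = \Bigl(\sum_n \bigl(|\rho_n^{(1)} - \rho_n^{(2)}| + |\alpha_n^{(1)} - \alpha_n^{(2)}|\bigr)^2\Bigr)^{1/2}, \quad \cB_\Omega = \{S \colon Z(S, \tilde S) \le \Omega\}.
$$
We do not restrict $\arg \rho_n$, so $\cB_\Omega$ is convex. To $S \in \cB_\Omega$ we assign the pair $D_S$ given by
\begin{equation} \label{DS}
\Delta_1(\la) = \tilde\Delta_1(\la) \prod_{n \ge 1} \frac{\la - \la_n}{\la - \tilde\la_n}, \qquad \Delta_0(\la) = -\Delta_1(\la) \sum_{n \ge 1} \frac{\alpha_n}{\la - \la_n}.
\end{equation}
The main equation of \cite{BC} involves an operator $\tilde H(x)$ on $l_\infty$, recalled in Section~\ref{sec:sd}. Put
$$
K(S) = \sup_{0 \le x \le \pi} \|(I + \tilde H(x))^{-1}\|_{l_\infty \to l_\infty}, \qquad \cB_{\Omega,K} = \{S \in \cB_\Omega \colon K(S) \le K\}, \quad K \ge 1.
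$$

\begin{thm} \label{thm:S}
(a) The mapping $S \mapsto D_S$ is Lipschitz continuous from $\cB_\Omega$ to $\mathcal D_{2p+1}$, and $S$ is the spectral data of $L$ exactly when $D_S$ is the characteristic pair of $L$. Moreover,
\begin{equation} \label{Kk}
C(\Omega)^{-1} \kappa(D_S) \le 1 + K(S) \le C(\Omega) \kappa(D_S).
\end{equation}
Consequently, the estimates and criteria of Theorems~\ref{thm:tau}, \ref{thm:K} and~\ref{thm:iff}(a) hold on $\cB_\Omega$, with the distance $Z$ and with $K(S)$ in place of $\kappa$. In particular, for $S^{(1)}, S^{(2)} \in \cB_{\Omega,K}$,
$$
\|\sigma^{(1)} - \sigma^{(2)}\| + \|r_1^{(1)} - r_1^{(2)}\| \le C(\Omega) K^2 Z, \qquad \|r_2^{(1)} - r_2^{(2)}\| \le C(\Omega) K^{\nu+1} Z.
$$

(b) For each $p$ there exist $\Omega, c > 0$ such that the following holds for all large $K$. The suprema of $\|\sigma\|$, $\|r_1\|$, $\|r_2\|$ over $\cB_{\Omega,K}$ are at least $cK$, $cK$, $cK^\nu$. The Lipschitz constants of $\sigma$, $r_1$, $r_2$ on $\cB_{\Omega,K}$ are at least $cK^2$, $cK^2$, $cK^{\nu+1}$. (For $p = 0$, the component $r_1 \equiv 1$ is omitted.)
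\end{thm}

Finally, for $0 < \eps < 1$, we call $S$ \emph{$\eps$-separated} if there is a set $\cJ$ of $p$ indices, none exceeding $p + 1/\eps$, such that
\begin{equation} \label{sep}
|\alpha_n| \ge \eps, \quad |\la_n - \la_k| \ge \eps(n+k) \qquad \text{for all } n, k \notin \cJ, \ n \ne k.
\end{equation}

\begin{thm} \label{thm:sep}
(a) Every $S \in \cB_{\Omega,K}$ is $\eps$-separated with $\eps = \eps(\Omega, K)$.

(b) Let $S \in \cB_\Omega$ be $\eps$-separated. Suppose that all $\la_n$ are real and that $\re(e^{i\theta}\alpha_n) \ge \eps|\alpha_n|$ for some $\theta \in \mathbb R$ and all $n$. Then $K(S) \le C(\Omega, \eps)$.
\end{thm}

Consider, in particular, real $\la_n$ and $\alpha_n \ge 0$. Such data are solvable if and only if one can delete $p$ pairs so that the remaining $\la_n$ are distinct and the remaining $\alpha_n$ are positive. For these data, this is the converse of the non-solvability result \cite[Theorem~5.1]{BC}. The inverse problem is solvable and uniformly stable on a bounded family of such data if and only if the family is $\eps$-separated with a common $\eps$.

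\section{Main equation} \label{sec:eq}

This section shows that $D$ is solvable exactly when $\kappa(D) < \infty$, and expresses all solutions of \eqref{sys} through $(I + \bF_x)^{-1}$.

We write $\langle v, w \rangle = \int v w$, without complex conjugation. A mapping between complex Banach spaces is called \emph{entire of bounded type} if it is bounded on bounded sets and holomorphic on every complex line. Such mappings are holomorphic, and by the Cauchy estimates they are Lipschitz continuous on bounded sets.

Every $G \in \mathcal H_N$ equals $\rho^N G_0$ plus a polynomial of degree less than $N$, where $G_0$ lies in the Paley--Wiener space $\mathcal H_0$. We use the following standard facts (see \cite{Lev96}). The function $e^{i\pi\rho}(\rho+i)^{-N} G$ belongs to the Hardy space $H^2(\im\rho > 0)$, and
\begin{equation} \label{point}
|G(\rho)| \le C \|G\|_N (1+|\rho|)^N e^{\pi|\im\rho|} (1 + |\im\rho|)^{-1/2}.
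\end{equation}
For each $h > 0$, an entire function $G$ of type at most $\pi$ belongs to $\mathcal H_N$ if and only if $\rho^{-N} G \in L_2(\mathbb R + ih)$, and the two norms are equivalent.

\begin{lem} \label{lem:dir}
The mapping $(\sigma, r_1, r_2) \mapsto D$ acts from $L_2(0,\pi) \times \mathcal R_N$ to $\mathcal D_N$ and is Lipschitz continuous on bounded sets. If $\|\sigma\| \le Q$, then
\begin{equation} \label{trans}
\vv(x,\la) = \cos\rho x + \int_0^x k_x(t) \cos\rho t\,dt, \qquad \|k_x\|_{L_2} \le C(Q).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{sys}, we have $Y' = (\rho B + V) Y$ and $Y(0) = I$, where
$$
Y = \begin{pmatrix} \vv & \rho s \\ \vv^{[1]}/\rho & s^{[1]} \end{pmatrix}, \quad B = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \quad V = \begin{pmatrix} \sigma & 0 \\ -\sigma^2/\rho & -\sigma \end{pmatrix}.
$$
For $|\rho| \ge 1$ we have $\|V\| \le |\sigma| + |\sigma|^2 \in L_1$, so Gronwall's inequality gives
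\begin{equation} \label{gron}
\|Y(x) Y(t)^{-1}\| \le C(Q) e^{|\im\rho|\,|x-t|}.
\end{equation}
The difference $X = Y - e^{\rho B x}$ satisfies
$$
X(x) = X_0(x) + \int_0^x e^{\rho B(x-t)} V(t) X(t)\,dt, \qquad X_0(x) = \int_0^x e^{\rho B(x-t)} V(t) e^{\rho B t}\,dt.
$$
The diagonal part of $V$ anticommutes with $B$, so it contributes $\int_0^x \sigma(t) e^{\rho B(x-2t)}\,dt \cdot \mathrm{diag}(1,-1)$ to $X_0$. The remaining part of $X_0$ is $O(1/\rho)$ on $\mathbb R + i$ and is linear in $\sigma^2 \in L_1$. By the Plancherel theorem, $X_0(x,\cdot) \in L_2(\mathbb R + i)$ is bounded and Lipschitz continuous in $\sigma$ for $\|\sigma\| \le Q$, uniformly in $x$. Gronwall's inequality in the $L_2$-norm over finite segments of this line, applied to $X$ and to $X^{(1)} - X^{(2)}$, gives the same properties for $X$.

Now \eqref{trans} follows from the Paley--Wiener theorem. The first assertion follows from the identity $(\Delta_1, \rho\Delta_0) = (r_2, \rho r_1) Y(\pi)$, because $(r_2 - \tilde r_2, \rho(r_1 - \tilde r_1))$ has degree less than $N$ in $\rho$.
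\end{proof}

\begin{lem} \label{lem:f}
Let $\|D - \tilde D\| \le \Omega$. There is $h = h(\Omega)$ such that, for $\im\rho \ge h$, the representation \eqref{deff} holds and
\begin{equation} \label{masym}
|\Delta_1(\rho^2)| \ge c|\rho|^N e^{\pi\im\rho}, \qquad m(\rho) = 1 + \int_0^{2\pi} f(t) e^{i\rho t}\,dt + O(e^{-2\pi\im\rho}).
\end{equation}
The mapping $D \mapsto f \in L_2(0,2\pi)$ is entire of bounded type.
\end{lem}

\begin{proof}
For $\im\rho \ge 1$, we have $|\tilde\Delta_1| \asymp |\rho|^N e^{\pi\im\rho}$ and $\tilde m = 1 + O(e^{-2\pi\im\rho})$. For $h \ge 2$, the functions $v_1 = (\Delta_1 - \tilde\Delta_1)/\tilde\Delta_1$ and $v_0 = \rho(\Delta_0 - \tilde\Delta_0)/\tilde\Delta_1$ belong to $H^2 \cap H^\infty$ in the half-plane $\im\rho > h-1$, and they depend linearly and boundedly on $D - \tilde D$. By \eqref{point}, we can choose $h$ so that $|v_1| \le 1/2$ there. Then
$$
m - \tilde m = -\frac{\tilde m v_1 + i v_0}{1 + v_1}
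$$
is a bounded holomorphic $H^2$-valued function of $D$ in the ball. By the Paley--Wiener theorem, \eqref{deff} holds, and $e^{-(h-1)t} f \in L_2(0,\infty)$ depends on $D$ in the same way. The function $f$ does not depend on the choice of $h$, and all the assertions follow.
\end{proof}

For $f \in L_2(0,2\pi)$, put $g_x = F(x,\cdot) \in L_2(0,x)$. Both $g_x$ and the Hilbert--Schmidt operator $\bF_x$ are continuous in $x$, and their norms do not exceed $C\|f\|$. Hence the set $\{f \colon \kappa(f) < \infty\}$ is open. Our main equation is the Gelfand--Levitan equation
\begin{equation} \label{GL}
(I + \bF_x) k_x = -g_x, \quad 0 \le x \le \pi.
\end{equation}
The next lemma is the usual factorization argument (cf. \cite{GK70, HM03}).

\begin{lem} \label{lem:fact}
Let a weakly continuous family $k_x \in L_2(0,x)$ with $\|k_x\| \le A$ satisfy \eqref{GL} for some $f \in L_2(0,2\pi)$. Then $\kappa(f) \le (1 + \sqrt\pi A)^2$, and the family $\{k_x\}$ determines $f$ uniquely.
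\end{lem}

\begin{proof}
Fix $x_0$. Let $\bK$ be the Volterra operator on $L_2(0,x_0)$ with kernel $k_x(t)$, and let $\bK^\top$ be its transpose. By \eqref{GL}, the kernel of $(I+\bK)(I+\bF_{x_0}) - I$ vanishes for $t < x$. The same is true of $(I+\bK)(I+\bF_{x_0})(I+\bK^\top) - I$. The latter kernel is also symmetric, so it is zero. Therefore
$$
(I + \bF_{x_0})^{-1} = (I + \bK^\top)(I + \bK).
$$
This gives the bound and shows that $F$ is determined by $\{k_x\}$. Finally, if $F = 0$, then $f(\xi) = -f(t)$ for almost all $0 < t < \xi < 2\pi - t$. So $f$ is constant, and this constant is zero.
\end{proof}

When $\kappa(f) < \infty$, we define $k_x$ by \eqref{GL} and put
\begin{equation} \label{sigf}
\sigma_f(x) = -f(2x) - 2\langle k_x, g_x \rangle, \qquad g^-(t) = \frac{f(\pi+t) - f(\pi-t)}{2}.
\end{equation}
For any $f \in L_2(0,2\pi)$ and $b \in W_2^1[0,\pi]$, we have
\begin{equation} \label{W1}
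(\bF_\pi b)'(t) = g^-(t) b(\pi) - \frac12 \int_0^\pi \bigl(f(t+\xi) - f(t-\xi)\bigr) b'(\xi)\,d\xi.
\end{equation}
Thus $\bF_\pi$ is also a Hilbert--Schmidt operator on $W_2^1$, with Hilbert--Schmidt norm at most $C\|f\|$. By the Fredholm alternative, $I + \bF_\pi$ is invertible on $W_2^1$ whenever it is invertible on $L_2$.

\begin{lem} \label{lem:sol}
Let $\kappa(f) < \infty$, and let $a \in W_2^2[0,\pi]$ satisfy $a'' + \la a = a'(0) f$. Then
\begin{equation} \label{y}
y(x) = a(x) + \langle k_x, a \rangle
\end{equation}
solves \eqref{sys} with $\sigma = \sigma_f$, $y(0) = a(0)$ and $y^{[1]}(0) = a'(0)$. Moreover,
\begin{equation} \label{y1}
y^{[1]}(\pi) = a'(\pi) + \langle k_\pi, g_\pi \rangle y(\pi) + \langle g^-, b' \rangle, \qquad b = (I + \bF_\pi)^{-1} a.
\end{equation}
\end{lem}

\begin{proof}
Fix $\la$, $a(0)$ and $a'(0)$. The objects $a \in C^1$, $k_x \in L_2$, $\sigma_f \in L_2$ and $b \in W_2^1$ depend continuously on $f$, and the solutions of \eqref{sys} depend continuously on $\sigma \in L_2$. So we may assume that $f \in C_0^\infty(0,2\pi)$. Then $k(x,t) = k_x(t)$ is smooth for $0 \le t \le x \le \pi$, as one sees by rescaling \eqref{GL} to a fixed interval. Equation \eqref{GL} gives
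\begin{equation} \label{kprop}
2k(x,x) = \sigma_f(x), \quad k(0,0) = 0, \quad \partial_t k(x,0) = 0, \quad k(x,0) = -f(x) - \langle k_x, f \rangle.
\end{equation}
Put $q = \sigma_f'$. Apply $\partial_x^2 - \partial_t^2$ to \eqref{GL}, use $\partial_x^2 F = \partial_t^2 F$, and integrate by parts twice. This yields $(I + \bF_x)(\partial_x^2 k - \partial_t^2 k) = -q(x) g_x$, so $\partial_x^2 k - \partial_t^2 k = q(x) k$. Differentiating \eqref{y} twice and integrating by parts, we obtain
$$
y'' - qy + \la y = a'' + \la a + \langle k_x, a'' + \la a \rangle + k(x,0) a'(0).
$$
The right-hand side vanishes by \eqref{kprop}, which also gives the initial conditions.

Next, differentiating \eqref{GL} once gives $\partial_x k = k(x,x) k_x - (I + \bF_x)^{-1} \partial_x F(x,\cdot)$. We have $\partial_x F(\pi,\cdot) = (g^-)'$ and $g^-(0) = g^-(\pi) = 0$. Since $\bF_\pi^\top = \bF_\pi$, it follows that
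$$
y'(\pi) = a'(\pi) + k(\pi,\pi) y(\pi) + \langle g^-, b' \rangle.
$$
Subtracting $\sigma_f(\pi) y(\pi) = 2k(\pi,\pi) y(\pi)$ and using $k(\pi,\pi) = -\langle k_\pi, g_\pi \rangle$, we get \eqref{y1}.
\end{proof}

Put $\psi = \Delta_0 \vv - \Delta_1 s$. Since $\vv s^{[1]} - \vv^{[1]} s = 1$, the first two relations in \eqref{char} are equivalent to
\begin{equation} \label{rpsi}
r_1(\la) = \psi(\pi,\la), \qquad r_2(\la) = -\psi^{[1]}(\pi,\la).
\end{equation}

\begin{lem} \label{lem:nec}
Let $D$ be the characteristic pair of $L(\sigma, r_1, r_2)$, and let $\|\sigma\| \le Q$. Then the kernel in \eqref{trans} satisfies \eqref{GL}, $\kappa(D) \le C(Q)$, and $\sigma = \sigma_f$.
\end{lem}

\begin{proof}
By \eqref{rpsi} and \eqref{gron}, $\rho\psi(x,\la) = O(|\rho|^N e^{(\pi-x)\im\rho})$ for $\im\rho \ge h$. Hence
$$
m\vv + i\rho s = -i\rho\psi/\Delta_1 = O(e^{-x\im\rho}).
$$
By \eqref{masym}, this estimate remains true if $m$ is replaced by $1 + \int f_+(t) e^{i\rho t}\,dt$, where $f_+ = f \mathbf 1_{(0,2\pi)}$.

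Fix $x$. The function $2\vv$ is the Fourier--Laplace transform of the even measure
$$
\mu = \delta_x + \delta_{-x} + k_x(|t|)\,dt,
$$
and $2i\rho s$ is the transform of an odd distribution $\mu_1$ with compact support. By the estimate above and the Paley--Wiener theorem, $\mu + \mu * f_+ + \mu_1$ is supported in $[x,\infty)$. Its even part $\mu + \frac12 \mu * f$ therefore vanishes on $(-x,x)$, which is \eqref{GL}. The family $k_x$ is weakly continuous by \eqref{trans}, so Lemma~\ref{lem:fact} gives $\kappa(D) \le C(Q)$.

By Lemma~\ref{lem:sol} with $a = \cos\rho x$, the coefficients $\sigma$ and $\sigma_f$ have the same solution $\vv$. The difference $w = (\sigma_f - \sigma)\vv$ of its two quasi-derivatives is absolutely continuous, $w(0) = 0$, and $w' = (\sigma_f - \sigma)\vv'$ by \eqref{sys}. For large negative $\la$, the function $\vv(\cdot,\la)$ has no zeros by \eqref{trans}. Then $(w/\vv)' = 0$, so $w = 0$ and $\sigma = \sigma_f$.
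\end{proof}

\begin{lem} \label{lem:suf}
A pair $D \in \mathcal D_N$ is solvable if and only if $\kappa(D) < \infty$. The solution is unique.
\end{lem}

\begin{proof}
Necessity and uniqueness follow from Lemma~\ref{lem:nec} and \eqref{rpsi}. Let $\kappa(D) < \infty$. Put $\sigma = \sigma_f$ and define entire functions $r_1$, $r_2$ by \eqref{rpsi}. We have to show that $(r_1, r_2) \in \mathcal R_N$.

Below, $\vv$ and $s$ are evaluated at $x = \pi$. The problems $L(\sigma,0,1)$ and $L(\sigma,1,0)$ have the functions $m_0 = -i\rho s/\vv$ and $m_1 = -i\rho s^{[1]}/\vv^{[1]}$ in place of $m$. By Lemma~\ref{lem:sol}, their common kernel in \eqref{trans} is the solution of \eqref{GL} for our $f$. By Lemmas~\ref{lem:nec} and~\ref{lem:fact}, both $m_0$ and $m_1$ satisfy \eqref{masym} with this same $f$. Thus $m - m_j = O(e^{-2\pi\im\rho})$ in some half-plane $\im\rho \ge h$. The identities
$$
i\rho r_1 = \Delta_1 \vv \cdot (m_0 - m), \qquad i\rho r_2 = \Delta_1 \vv^{[1]} \cdot (m - m_1)
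$$
show that $\rho r_1$ and $r_2$ are $O(|\rho|^N)$ there, and by parity also for $\im\rho \le -h$. In the strip $|\im\rho| \le h$, the same bound for $|\rho| \ge 1$ follows from \eqref{point} and \eqref{gron}.

So $\rho r_1$ and $r_2$ are polynomials in $\rho$ of degree at most $N$. By parity, only one of them can contain $\rho^N$. Let $c$ be the corresponding coefficient. As $\rho \to +i\infty$, the estimate \eqref{point} gives $\vv \sim \cos\rho\pi$, $\vv^{[1]} \sim -\rho\sin\rho\pi$ and $\Delta_1 \sim \tilde\Delta_1$. Hence $c = 1$ by \eqref{char}.
\end{proof}

\section{Uniform boundedness} \label{sec:bound}

Here we prove \eqref{bound}. The main point is that $\sigma$ is a bounded element of $L_2$ plus a term of size $K$ in $L_\infty$. This allows us to estimate quasi-derivatives on intervals of length about $1/K$.

Throughout the section, $\|D - \tilde D\| \le \Omega$, $\kappa(D) \le K$, and the constants depend only on $\Omega$. By Lemma~\ref{lem:f}, $\|f\| \le C$. From \eqref{GL}, \eqref{sigf} and the Cauchy--Schwarz inequality, we get
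\begin{equation} \label{basic}
\|k_x\| \le CK, \qquad |k_x(t) + g_x(t)| \le CK, \qquad |\sigma(x) + f(2x)| \le CK.
\end{equation}

\begin{lem} \label{lem:loc}
If $\omega \ge K$ and $|\la| \le \omega^2$, then every solution of \eqref{sys} satisfies $|y^{[1]}(\pi)| \le C\omega \max_{[0,\pi]} |y|$.
\end{lem}

\begin{proof}
Let $\mathcal I = [\pi - \ell, \pi]$, where $\ell = c/\omega$. By \eqref{basic}, we can fix $c = c(\Omega)$ so that
$$
\int_{\mathcal I} |\sigma| \le \frac12, \qquad \int_{\mathcal I} \bigl(|\sigma|^2 + |\la|\bigr) \le C\omega.
$$
Put $A_0 = \max_{\mathcal I} |y|$ and $A_1 = \max_{\mathcal I} |y^{[1]}|$. By the first equation in \eqref{sys}, the mean value of $y^{[1]}$ over $\mathcal I$ has modulus at most $3A_0/\ell$. By the second, the oscillation of $y^{[1]}$ on $\mathcal I$ is at most $A_1/2 + C\omega A_0$. Hence $A_1 \le A_1/2 + C\omega A_0$.
\end{proof}

\begin{lem} \label{lem:bound}
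The estimates \eqref{bound} hold.
\end{lem}

\begin{proof}
The estimate for $\sigma$ is contained in \eqref{basic}. By Lemma~\ref{lem:sol}, $\psi(x,\la) = a_\la(x) + \langle k_x, a_\la \rangle$, where
\begin{equation} \label{ala}
a_\la'' + \la a_\la = -\Delta_1(\la) f, \qquad a_\la(0) = \Delta_0(\la), \quad a_\la'(0) = -\Delta_1(\la).
\end{equation}
Hence $|\psi(x,\la)| \le CK$ for $\la = 0, 1, \dots, p$. By \eqref{rpsi} and Lemma~\ref{lem:loc} with $\omega = K + p$, we have $|r_1| \le CK$ and $|r_2| \le CK^2$ at these points. Lagrange interpolation gives $\|r_1\| \le CK$ and $\|r_2\| \le CK^2$.

It remains to improve the last bound when $p = 0$. For $N = 0$ we have $r_2 = 1$. Let $N = 1$ and $\la = -\omega^2$. By \eqref{trans} and \eqref{basic},
$$
|\vv(x,\la) - \cosh\omega x| \le C e^{\omega x} \bigl(\omega^{-1/2} + K/\omega\bigr) \le \tfrac14 e^{\omega x}
$$
for $\omega = C_1 K$ with a large $C_1 = C_1(\Omega)$. So $|\vv(\pi,\la)| \ge \frac14 e^{\omega\pi}$. On the other hand, Lemma~\ref{lem:loc} and \eqref{point} give $|\vv^{[1]}(\pi,\la)| + |\Delta_1(\la)| \le C\omega e^{\omega\pi}$. Since $r_2 = (\Delta_1(\la) - \vv^{[1]}(\pi,\la))/\vv(\pi,\la)$, we obtain $|r_2| \le CK$.
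\end{proof}

\section{Uniform stability} \label{sec:stab}

We now prove Theorems~\ref{thm:tau}--\ref{thm:iff}, using the following classical facts (see \cite{Sim77} and \cite[Chapter~9]{Sim05}). Let $A$ be a Hilbert--Schmidt operator with eigenvalues $\mu_j$, counted with algebraic multiplicity. The determinant $\det_2(I+A) = \prod_j (1+\mu_j) e^{-\mu_j}$ is non-zero exactly when $I + A$ is invertible. Both $\det_2(I+A)$ and $\det_2(I+A)\,(I+A)^{-1}$ extend to entire functions on the Hilbert--Schmidt class, and they are bounded by $C\exp(C\|A\|_{HS}^2)$ (Carleman's inequality).

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
\textit{Step 1.} Put $d(x) = \det_2(I + \bF_x)$, and let $\bN_x$ be the entire extension of $d(x)(I + \bF_x)^{-1}$. Both are continuous in $x$ and are entire of bounded type in $f$, uniformly in $x$. We claim that
\begin{equation} \label{dd}
d(x) = 1 - \int_0^x \langle \bN_t g_t, g_t \rangle\,dt.
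\end{equation}
For $n \ge 2$, the trace of $\bF_x^n$ is the integral of $F(t_1,t_2) \cdots F(t_n,t_1)$ over $[0,x]^n$. Splitting the cube according to the largest variable, we get $\tr \bF_x^n = n\int_0^x \langle \bF_t^{n-2} g_t, g_t \rangle\,dt$. So, for small $\|f\|$,
$$
\log d(x) = \sum_{n \ge 2} \frac{(-1)^{n-1}}{n} \tr \bF_x^n = -\int_0^x \langle (I + \bF_t)^{-1} g_t, g_t \rangle\,dt,
$$
which gives \eqref{dd}. For general $f$, replace $f$ by $zf$ and continue analytically in $z$. Now define
\begin{equation} \label{deftau}
\tau(x) = d(x) \exp\Bigl(\frac12 \int_0^x f(2t)\,dt\Bigr).
\end{equation}
By \eqref{dd} and Lemma~\ref{lem:f}, the mapping $D \mapsto \tau \in W_2^1$ is entire of bounded type.

The function $\tau$ has no zeros exactly when all the operators $I + \bF_x$ are invertible. In that case $(I + \bF_x)^{-1} = \bN_x/d(x)$, so $\kappa(D) \le C(\Omega)/\min|\tau|$. Moreover, \eqref{dd} gives $d'/d = \langle k_x, g_x \rangle$, so $-2\tau'/\tau = \sigma_f$. Together with Lemmas~\ref{lem:nec} and~\ref{lem:suf}, this proves everything that does not concern $u_1$ and $u_2$.

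\textit{Step 2.} The determinant $\det_2(I + \bF_\pi)$ is the same in $W_2^1$ as in $L_2$. Indeed, for smooth $f$ the operator $\bF_\pi$ maps $L_2$ into $W_2^1$, so its root subspaces for non-zero eigenvalues in the two spaces coincide. The general case follows by continuity. Hence, by \eqref{W1}, $\bN_\pi$ is also entire of bounded type as an operator on $W_2^1$.

For $\la = 0, 1, \dots, p$ and any $D \in \mathcal D_N$, define $a_\la$ by \eqref{ala} and put
\begin{align*}
w_1(\la) &= d(\pi) a_\la(\pi) - \langle \bN_\pi g_\pi, a_\la \rangle, \\
w_2(\la) &= -d(\pi)^2 a_\la'(\pi) + \langle \bN_\pi g_\pi, g_\pi \rangle w_1(\la) - d(\pi) \langle g^-, (\bN_\pi a_\la)' \rangle.
\end{align*}
These are entire functions of $D$ of bounded type. For solvable $D$, Lemma~\ref{lem:sol} and \eqref{rpsi} give $w_j(\la) = d(\pi)^j r_j(\la)$, $j = 1, 2$. Let $u_j$ be the polynomial of degree at most $p$ that takes the values $w_j(\la) \exp\bigl(\frac j2 \int_0^\pi f(2t)\,dt\bigr)$ at these $p+1$ points. Then \eqref{rec} holds, and $D \mapsto (\tau, u_1, u_2)$ is entire of bounded type. This implies (a).
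\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By Lemma~\ref{lem:bound}, only \eqref{stab} remains. By Lemma~\ref{lem:f} and the Neumann series, there is $c = c(\Omega) \in (0,1)$ such that $\kappa(D) \le 2K$ whenever $\|D - D^{(1)}\| \le c/K$.

Let $X$ stand for $\sigma$, $r_1$ or $r_2$, and let $j$ be the corresponding exponent in \eqref{bound}. Assume $\delta > 0$. By \eqref{rec} and \eqref{bound}, the function $z \mapsto X(D^{(1)} + z(D^{(2)} - D^{(1)}))$ is holomorphic and bounded by $CK^j$ in the disk $|z| < c/(K\delta)$. If $\delta < c/K$, the Schwarz lemma gives
$$
\|X^{(1)} - X^{(2)}\| \le 2CK^j \cdot K\delta/c.
$$
If $\delta \ge c/K$, the same inequality follows from \eqref{bound} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Theorem~\ref{thm:tau}(c) gives (iii)$\Rightarrow$(iv), and Theorem~\ref{thm:K} gives (iv)$\Rightarrow$(i). In (b), Lemma~\ref{lem:dir} gives the left inequality and shows that the set of characteristic pairs is bounded. The right inequality is then the implication (ii)$\Rightarrow$(i).
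\end{proof}

\section{Spectral data and solvability conditions} \label{sec:sd}

This section contains the proofs of Theorems~\ref{thm:S}(a) and~\ref{thm:sep}. Let $N = 2p+1$, $h = \Omega + 1$ and $\hat\rho_n = \rho_n - \tilde\rho_n$. Lipschitz estimates for sine-type functions in terms of their zeros are known (see \cite{Hryn11, But22}). We give a short argument that also covers $\Delta_0$.

\begin{lem} \label{lem:bes}
For $S \in \cB_\Omega$ and $\{b_n\} \in l_2$, the following norms do not exceed $C(\Omega)\|\{b_n\}\|_{l_2}$:
$$
\Bigl\|(1+t) e^{-ht} \sum_n b_n e^{\pm i\rho_n t}\Bigr\|_{L_2(0,\infty)}, \qquad \Bigl\|\sum_n \frac{b_n}{(\rho \pm \rho_n)^j}\Bigr\|_{L_2 \cap L_\infty(\mathbb R + ih)}, \quad j = 1, 2.
$$
\end{lem}

\begin{proof}
Expand $e^{\pm i\hat\rho_n t}$ in a power series, and use $|\hat\rho_n| \le \Omega$ and Parseval's identity. This bounds the norm of $\sum b_n e^{\pm i\rho_n t}$ in $L_2(T, T+2\pi)$ by $Ce^{\Omega(T+2\pi)} \|\{b_n\}\|$ for every $T \ge 0$, which gives the first estimate. The second follows from the Plancherel theorem for $L_2$, and from the Cauchy--Schwarz inequality for $L_\infty$.
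\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}(a)]
\textit{Step 1.} First let $S^{(1)}, S^{(2)} \in \cB_\Omega$ differ from $\tilde S$ in finitely many terms. Then the functions \eqref{DS} are entire of type at most $\pi$ in $\rho$. Put $\Pi = \Delta_1/\tilde\Delta_1$, and denote by a dot the derivative along the segment from $S^{(1)}$ to $S^{(2)}$. We have
$$
\frac{\dot\Pi}{\Pi} = \sum_{n,\pm} \frac{\pm\dot\rho_n}{\rho \pm \rho_n}, \qquad \dot m = \frac i2 \sum_{n,\pm} \Bigl(\frac{\dot\alpha_n}{\rho \pm \rho_n} \mp \frac{\alpha_n \dot\rho_n}{(\rho \pm \rho_n)^2}\Bigr).
$$
By Lemma~\ref{lem:bes}, both expressions are bounded by $CZ$ in $L_2 \cap L_\infty(\mathbb R + ih)$. Taking $S^{(1)} = \tilde S$, we obtain
\begin{equation} \label{line}
|\Pi| \asymp 1, \quad |m| \le C, \quad |\Delta_1| \asymp |\rho|^{2p+1} \qquad (\im\rho = h).
\end{equation}
Since $\Delta_1 = \tilde\Delta_1 \Pi$ and $\rho\Delta_0 = i\tilde\Delta_1 \Pi m$, it follows that $\|D_{S^{(1)}} - D_{S^{(2)}}\| \le CZ$. Truncation and passage to the limit show that $D_S \in \mathcal D_N$, and that this estimate and \eqref{line} hold on all of $\cB_\Omega$.

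The first component of any pair in $\mathcal D_N$ has order $1/2$ in $\la$ and is asymptotic to $\tilde\Delta_1$ as $\la \to -\infty$. So it is determined by its zeros. Hence $S$ is the spectral data of $L$ exactly when $D_S$ is the characteristic pair of $L$.

\textit{Step 2.} The function $f$ of the pair $D_S$ is
\begin{equation} \label{fS}
f(t) = \sum_n \bigl(\alpha_n \cos\rho_n t - \tilde\alpha_n \cos\tilde\rho_n t\bigr).
\end{equation}
Indeed, the $n$-th term equals
\begin{equation} \label{term}
(\alpha_n - \tilde\alpha_n) \cos\rho_n t - \tilde\alpha_n \hat\rho_n t \int_0^1 \sin\bigl((\tilde\rho_n + \xi\hat\rho_n) t\bigr)\,d\xi.
\end{equation}
By Lemma~\ref{lem:bes}, the series multiplied by $e^{-ht}$ converges in $L_2(0,\infty)$, and termwise integration gives \eqref{deff}.

The operator $\tilde H(x)$ of \cite[Section~3]{BC} acts on bounded sequences $w = (w_{n0}, w_{n1})_{n \ge 1}$. Its definition by the blocks $T_n \tilde Q_{nk}(x) T_k^{-1}$ amounts to $\tilde H(x) = \mathbf A \mathbf B$, where $\mathbf A \colon L_2(0,x) \to l_\infty$ and $\mathbf B \colon l_\infty \to L_2(0,x)$ are given by
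\begin{gather*}
(\mathbf A v)_{n0} = \Bigl\langle v, \frac{\cos\rho_n t - \cos\tilde\rho_n t}{\hat\rho_n} \Bigr\rangle, \qquad (\mathbf A v)_{n1} = \langle v, \cos\tilde\rho_n t \rangle, \\
\mathbf B w = \sum_n \bigl(\alpha_n (\hat\rho_n w_{n0} + w_{n1}) \cos\rho_n t - \tilde\alpha_n w_{n1} \cos\tilde\rho_n t\bigr).
\end{gather*}
For $\hat\rho_n = 0$, the quotient is replaced by its limit. Clearly $\|\mathbf A\| \le C(\Omega)$, and $\|\mathbf B\| \le C(\Omega)$ by \eqref{term} and Lemma~\ref{lem:bes}. By \eqref{fS}, $\mathbf B \mathbf A = \bF_x$. Now \eqref{Kk} follows from the identity $(I + \mathbf{AB})^{-1} = I - \mathbf A (I + \mathbf{BA})^{-1} \mathbf B$ and its counterpart with $\mathbf A$ and $\mathbf B$ interchanged.
\end{proof}

For $v \in L_2(0,\pi)$, put $\widehat v(\la) = \int_0^\pi v(t) \cos\rho t\,dt$. By \eqref{fS} and the cosine expansion of $v$,
\begin{equation} \label{frame}
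(I + \bF_\pi) v = \sum_n \alpha_n \widehat v(\la_n) \cos\rho_n t.
\end{equation}
For a finite index set $\cJ$, put $G_\cJ(\la) = \Delta_1(\la)/\prod_{j \in \cJ} (\la - \la_j)$. This is an entire function with the zeros $\la_n$, $n \notin \cJ$.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
(a) Let $\#\cJ = p+1$. Then $G_\cJ(\rho^2) = O(1/\rho)$ on the real line, so $G_\cJ = \widehat v$ for some $v \ne 0$. By \eqref{frame}, \eqref{Kk} and Lemma~\ref{lem:bes},
\begin{equation} \label{test}
\|v\| \le CK \max_{j \in \cJ} |\alpha_j \widehat v(\la_j)|.
\end{equation}
Call $j \in \cJ$ \emph{bad} if $|\alpha_j| < \eps$, or if $|\la_j - \la_k| < \eps(j+k)$ for some $k \notin \cJ$. In the second case $\min_\pm |\rho_j \pm \rho_k| \le C\sqrt\eps$ and $\widehat v(\la_k) = 0$. So in both cases
\begin{equation} \label{bad}
|\alpha_j \widehat v(\la_j)| \le C\sqrt\eps\,\|v\|.
\end{equation}

First take $\cJ = \{1, \dots, p, n\}$ with large $n$. At $\rho = \tilde\rho_n + ih$ we have $|G_\cJ| \ge c$ by \eqref{line}, so $\|v\| \ge c$. The maximum principle in a fixed disk gives $|\widehat v(\la_j)| \le Cn^{-2}$ for $j \le p$. By \eqref{test} and \eqref{bad}, there are $n_0 \ge p$ and $\eps_0 > 0$, depending only on $\Omega$ and $K$, such that $n$ is not bad if $n > n_0$ and $\eps \le \eps_0$. Thus the inequalities \eqref{sep} hold for $n, k > n_0$.

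Now choose a maximal index set that contains all $n > n_0$ and on which the inequalities \eqref{sep} hold. Suppose that its complement contains a set $\cJ$ of $p+1$ indices. By maximality, all of them are bad, so $1 \le CK\sqrt\eps$. For small $\eps$ this is impossible. Hence the complement has at most $p$ elements. It remains to enlarge it to $p$ elements within $\{1, \dots, n_0\}$ and to require $\eps \le 1/n_0$.

(b) Here the constants depend on $\Omega$ and $\eps$. Let $G = G_\cJ$, with $\cJ$ from \eqref{sep}. The numbers $\la_j$, $j \in \cJ$, are bounded. So \eqref{point}, \eqref{line} and the maximum principle give
$$
|G(\rho^2)| \le C(1+|\rho|) e^{\pi|\im\rho|} \quad (\rho \in \mathbb C), \qquad |G(\rho^2)| \asymp |\rho| \quad (\im\rho = h).
$$
Consider the functions $z \mapsto n^{-1} G(\la_n + nz)$ for all admissible $S$ and all $n \notin \cJ$. They are uniformly bounded on compact sets. Each has modulus at least $c$ at the point $z = ((\tilde\rho_n + ih)^2 - \la_n)/n$, and these points are bounded. Each has exactly one zero in $|z| < \eps$, namely a simple zero at the origin. By the theorems of Montel and Hurwitz, their derivatives at the origin are bounded away from zero. Thus $|G'(\la_n)| \ge c$ for $n \notin \cJ$.

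By \eqref{DS}, $\Delta_1/\tilde\Delta_1 \to 1$ on the circles $|\rho| = k + 1/2$ as $k \to \infty$. So $\widehat v/G \to 0$ on these circles for any $v \in L_2(0,\pi)$, and the residue theorem gives
$$
\frac{\rho\,\widehat v(\rho^2)}{G(\rho^2)} = \sum_{n \notin \cJ} \frac{\widehat v(\la_n)}{2G'(\la_n)} \Bigl(\frac{1}{\rho - \rho_n} + \frac{1}{\rho + \rho_n}\Bigr).
$$
Taking norms in $L_2(\mathbb R + ih)$ and using Lemma~\ref{lem:bes}, we get $\|v\|^2 \le C\sum_{n \notin \cJ} |\widehat v(\la_n)|^2$. The functions $\cos\rho_n t$ are real, so \eqref{frame} yields
$$
\re\bigl(e^{i\theta} \langle (I + \bF_\pi) v, \bar v \rangle\bigr) = \sum_n \re(e^{i\theta}\alpha_n) |\widehat v(\la_n)|^2 \ge \eps^2 \sum_{n \notin \cJ} |\widehat v(\la_n)|^2 \ge c\|v\|^2.
$$
Applying this to functions supported in $[0,x]$, we obtain $\kappa(D_S) \le C$. The claim follows from \eqref{Kk}.
\end{proof}

\section{Examples} \label{sec:ex}

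The two examples below prove Theorem~\ref{thm:S}(b). Each provides data in a fixed ball $\cB_\Omega$ with $\kappa \le C/\eps$ for all small $\eps > 0$. By \eqref{Kk}, these data belong to $\cB_{\Omega,K}$ for $\eps = C'/K$.

\begin{example}[the polynomials] \label{ex:1}
Let $f(t) = \beta\cos\eta t$ with $\eta \ge 0$, and put $\Theta(x) = 1 + \beta\int_0^x \cos^2\eta t\,dt$. Choose $\beta < 0$ so that $\Theta(\pi) = \eps$. The operator $I + \bF_x$ is self-adjoint with the eigenvalues $1$ and $\Theta(x)$, so $\kappa = 1/\eps$. From \eqref{GL}, \eqref{sigf} and \eqref{y}, we find $\sigma = \beta - 2\Theta'/\Theta$ and
$$
\vv(\pi,\eta^2) = \frac{\cos\eta\pi}{\eps}, \qquad \vv^{[1]}(\pi,\eta^2) = \frac{\beta\cos^3\eta\pi}{\eps^2} - \frac{\eta\sin\eta\pi + \beta\cos\eta\pi}{\eps}.
$$

For $p = 0$, take $\eta = 0$ and replace $\tilde\alpha_1$ in $\tilde S$ by $\tilde\alpha_1 + \beta$. Since $\Delta_1(0) = 0$, we get
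$$
r_2 = -\frac{\vv^{[1]}(\pi,0)}{\vv(\pi,0)} = \frac{(1-\eps)^2}{\pi\eps}.
$$

For $p \ge 1$, take $\eta = 1/4$ and replace the pair $(\tilde\rho_2, \tilde\alpha_2) = (0,0)$ by $(\eta, \beta)$. (For $p = 1$ and small $\beta$, these data appear in \cite[Example~6.1]{BC}.) Then $\Delta_1(\eta^2) = 0$ and $\Delta_0(\eta^2) = \beta\eta^{2p-1}\sin\eta\pi$. By \eqref{rpsi}, $\eps r_1(\eta^2)$ and $\eps^2 r_2(\eta^2)$ tend to non-zero limits as $\eps \to 0$.

In both cases, the data for $\eps$ and for $2\eps$ are at distance $Z \le C\eps$. This proves all the assertions of Theorem~\ref{thm:S}(b) about $r_1$ and $r_2$. The case $p \ge 1$ also shows that the sector condition in Theorem~\ref{thm:sep}(b) cannot be dropped.
\end{example}

In Example~\ref{ex:1}, $\|\sigma\|$ is only of order $K^{1/2}$. To reach the order $K$, we make the main equation almost singular on a whole interval of values of $x$.

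\begin{example}[the potential] \label{ex:2}
\textit{Step 1.} For small $\eta \ge 0$, consider the real $2\pi$-periodic function
$$
\chi(t) = \frac{8\sin t - 4\pi\cos t}{\pi^2 + 4} - \mathbf 1_{(\pi/2,\,\pi/2+\eta) + 2\pi\mathbb Z}(t).
$$
Let $T_x$ be the operator with kernel $\chi(t-\xi)$ on $L_2(-x,x)$, extended by zero to $L_2(-\pi,\pi)$. Its transpose is $JT_xJ$, where $(Jv)(t) = v(-t)$. For $\eta = 0$, the rank of $T_x$ is at most two, and
$$
\det(I + T_x) = \frac{4}{\pi^2+4} \Bigl(\bigl(2x - \tfrac\pi2\bigr)^2 + \cos^2 2x\Bigr).
$$
This vanishes only at $x = \pi/4$, where $\tr T_x = -2\pi^2/(\pi^2+4) \ne -2$. So, for every $x \in [0,\pi]$, the number $-1$ is either a regular point or an algebraically simple eigenvalue of $T_x$. This property is stable under small perturbations, and $\{T_x\}$ is a compact family. We can therefore fix a small $\eta > 0$ for which it still holds.

Put $z = 1 + i\eps$ and $R_x = (I + zT_x)^{-1}$. Suppose that $-1$ is an eigenvalue of $T_{x_0}$. For $x$ near $x_0$, the operator $T_x$ has a single eigenvalue $\mu(x)$ near $-1$, and it is real because $\chi$ is real. If $\Pi_x$ is its Riesz projection, then
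\begin{equation} \label{res}
R_x = (1 + z\mu(x))^{-1} \Pi_x + O(1), \qquad |1 + z\mu(x)| \ge \eps|\mu(x)|.
\end{equation}
By compactness, $\|R_x\| \le C/\eps$ for all $x \in [0,\pi]$ and all small $\eps$.

Put $e(t) = \mathbf 1_{[0,\pi/2]}(t) \cos t$. A direct computation gives
\begin{equation} \label{eig}
\int_0^{\pi/2} \chi(t-\xi) \cos\xi\,d\xi = -e(t), \qquad 0 \le t \le \tfrac\pi2 + \eta.
\end{equation}
Hence, for all $x \in \mathcal I := [\pi/4, \pi/4 + \eta/2]$, the function $e_x(t) = e(t+x)$ satisfies $T_x e_x = -e_x$. For these $x$ we have $\mu(x) = -1$ and $\Pi_x v = \langle v, Je_x \rangle e_x/\langle e_x, Je_x \rangle$.

\textit{Step 2.} For a large integer $n$, put
$$
f(t) = 2z\bigl(\chi(t) e^{int} + \chi(-t) e^{-int}\bigr) = \sum_{j \ge 0} \beta_j \cos jt.
$$
By \eqref{fS}, this $f$ corresponds to the data obtained from $\tilde S$ by adding $\beta_0$ to $\tilde\alpha_1$ and $\beta_j$ to $\tilde\alpha_{j+p+1}$, $j \ge 1$. By Parseval's identity, these data lie in a ball $\cB_\Omega$ independent of $n$ and of $\eps \le 1$.

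Let $U$ be multiplication by $e^{int}$, and let $P = UT_xU^{-1}$. Under even extension, $I + \bF_x$ becomes the restriction of $W = I + z(P + JPJ)$ to even functions. The function $g_x$ becomes $z(U\gamma + JU\gamma)$, where
$$
\gamma(t) = e^{inx} \chi(t+x) + e^{-inx} \chi(t-x), \quad |t| < x.
$$
Fix $\eps$ and let $n \to \infty$. Then $U^{\pm2} \to 0$ weakly, while the compact operators $T_x$ and the vectors $\gamma$ stay in compact sets. Since $JU = U^{-1}J$, it follows that $\|PJP\| \to 0$. Therefore $W = (I + zP)(I + zJPJ) + o(1)$, and
\begin{gather*}
W^{-1} = UR_xU^{-1} + JUR_xU^{-1}J - I + o(1), \\
\sigma(x) + f(2x) = \langle W^{-1} g_x, g_x \rangle = 2z^2 \langle R_x\gamma, J\gamma \rangle + o(1),
\end{gather*}
uniformly in $x$. Here the pairings are taken over $(-x,x)$. In particular, $\kappa \le C/\eps$ for large $n$.

For $x \in \mathcal I$, formula \eqref{eig} gives $\langle \gamma, Je_x \rangle = -e^{inx} e(2x) - e^{-inx} e(0) = -e^{-inx}$. Hence
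$$
|\langle \Pi_x\gamma, J\gamma \rangle| = |\langle e_x, Je_x \rangle|^{-1} \ge 4/\pi.
$$
By \eqref{res}, $|\sigma| \ge c/\eps$ on $\mathcal I$ when $\eps$ is small and $n \ge n(\eps)$. So $\|\sigma\| \ge c/\eps$.

Finally, compare the data for $\eps$ and for $A\eps$, with the same large $n$. By \eqref{bound}, the second coefficient $\sigma$ has norm at most $C/(A\eps)$. Fix $A$ so large that this is at most $c/(2\eps)$. Then $\|\sigma^{(1)} - \sigma^{(2)}\| \ge c/(2\eps)$, while $Z \le CA\eps$. This completes the proof of Theorem~\ref{thm:S}(b).
\end{example}

\end{document}
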